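\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{prb}[thm]{Problem}

\def\NN{\mathbb{N}}
\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\II{\mathbb{I}}
\def\HH{\mathbb{H}}
\def\cZ{\mathcal{Z}}
\def\cV{\mathcal{V}}
\def\cA{\mathcal{A}}
\def\vp{\varphi}
\def\sm{\setminus}
\def\limone{{\textstyle\varprojlim^1}}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}
\title[Snake cones and a noncontractible 3-dimensional continuum]
{The first nontrivial homotopy group of a Snake cone and a noncontractible
3-dimensional Peano continuum with trivial homotopy groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the exact connectivity of the Snake cone $SC(X)$ of Eda, Karimov and
Repov\v s for every path-connected space $X$. We compute $\pi_2(SC(X))$ for
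every $X$, and $\pi_{2n}(SC(X))$ for every $(n-1)$-connected $X$. It follows
that $SC(X)$ is aspherical only when all homotopy groups of $X$ vanish. We also
construct a noncontractible cell-like 3-dimensional Peano continuum whose
homotopy groups are trivial and whose unreduced suspension is contractible. It
answers a question of Eda, Karimov and Repov\v s and a question of Bestvina and
Edwards.
\end{abstract}
\maketitle

\section{Introduction}

The Snake cone $SC(X)$ of a path-connected space $X$ is always simply connected
\cite{EKR1}, but it need not be aspherical. Eda, Karimov and Repov\v s proved
that $H_2(SC(X))\ne0$ if $\pi_1(X)\neq1$, and that $H_2(SC(X))=0$ if $\pi_1(X)$
and $\pi_2(X)$ vanish \cite[Theorem 3.1]{EKR2}. They later showed that in the
first case the group is uncountable \cite{EKR3}, and that $SC(X)$ is
$n$-connected when $X$ is $(n-1)$-connected \cite{EKR3,EKR4}. These results
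identify none of the nontrivial groups, and they do not decide whether a space
such as $SC(S^2)$ is aspherical.

In Section~\ref{sec:snake} we settle both points, with no hypothesis on $X$
other than path connectivity. The group $\pi_2(SC(X))$ is determined by the
cardinality of $\pi_1(X)$ and the torsion of its Schur multiplier. If the first
nontrivial homotopy group of $X$ is $\pi_n(X)$, then that of $SC(X)$ is in
dimension $2n$. The only exception occurs when $n\ge2$ and $\pi_n(X)$ is a
divisible torsion group, and then the dimension is $2n+1$. The doubling of the
dimension is a phenomenon of the kind discovered by Barratt and Milnor
\cite{BM}. Brazas \cite{Bra} has described the infinite sums of Whitehead
products in $\pi_{2n-1}$ of a shrinking wedge. We do not need to know this
homotopy group, since we apply the Blakers--Massey theorem to all tails of the
snake and pass to the limit.

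Snake cones were first considered as candidates for a finite-dimensional
noncontractible Peano continuum with trivial homotopy groups. The existence of
such a continuum was posed as a problem in \cite[Problem 4.5]{EKR2}, and again
in \cite{KR2,EKR4}; the examples in \cite{KR2} are infinite-dimensional. Our
theorem shows that no Snake cone over a polyhedron can serve. In
Section~\ref{sec:example} we give a different construction, which solves the
problem in dimension 3. The same space answers the question of Bestvina and
Edwards \cite[Problem D28]{vMR} whether a noncontractible cell-like compactum
can have a contractible suspension. For the reduced suspension an example was
given by Karimov and Repov\v s \cite{KR1}; we know of no earlier one for the
unreduced suspension. We do not know whether a 2-dimensional Peano example
exists.

\section{Preliminaries}\label{sec:prelim}

Homology is singular with integer coefficients, and $\NN=\{1,2,\dots\}$. In the
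square $\II^2$ let $A=(0,0)$, $B=(0,1)$, $C=(0,1/2)$, $A_n=(1/n,0)$ and
$B_n=(1/n,1)$. Let $\mathcal T$ be the union of the segment $AB$ and the
polygonal line $A_1B_1A_2B_2\cdots$, and let $C_i$ be the midpoint of the $i$-th
edge of this line. For a pointed space $(X,x_0)$, the space $SC(X)$ is obtained
from $\II^2\sqcup(\mathcal T\times X)$ by gluing $(t,x_0)$ to $t$ for
$t\in\mathcal T$ and collapsing $\{t\}\times X$ to $t$ for $t\in AB$. Let
$p:SC(X)\to\II^2$ be the projection. Whether or not $X$ is compact, the basic
neighborhoods of a point of $AB$ are the preimages of its neighborhoods in
$\II^2$ \cite{EKR1}.

Let $X$ be path-connected. For $i\in\NN$ let $X_i$ be a copy of $X$ with an arc
attached at $x_0$, based at the free end of the arc. Let
$W_j=\widetilde\bigvee_{i\ge j}X_i$ be the shrinking wedge, in which every
neighborhood of the base point $*$ contains almost all $X_i$. Put $W=W_1$. Since
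$W_j$ is a retract of $W$, we regard $\pi_k(W_j)$ as a subgroup of $\pi_k(W)$.
We use the following two results.

\begin{itemize}
\item[(W1)] \cite[Theorem A.1]{E} The group $F_j=\pi_1(W_j)$ is the free
$\sigma$-product of the groups $G_i=\pi_1(X_i)$, $i\ge j$. Its elements are
represented by countable words with finitely many letters from each $G_i$. It
embeds in $\varprojlim_m G_j*\cdots*G_m$, and $F_j=G_j*F_{j+1}$.
\item[(W2)] \cite[Theorem 1.1]{EK} If $X$ is $(n-1)$-connected, $n\ge2$, then so
is $W_j$, and the projections give $\pi_n(W_j)\cong\prod_{i\ge j}\pi_n(X_i)$.
\end{itemize}

We also need two theorems on homotopy pushouts. Let $D=U\cup V$ be a double
mapping cylinder, cut into two mapping cylinders $U$ and $V$ along its middle
level $K=U\cap V$.

\begin{itemize}
\item[(P1)] (Blakers--Massey \cite{BlM}) If $K$ is simply connected and the
pairs $(U,K)$ and $(V,K)$ are $n$-connected, $n\ge2$, then $\pi_k(D;U,V)=0$ for
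$k\le2n$, and naturally
$\pi_{2n+1}(D;U,V)\cong\pi_{n+1}(U,K)\otimes\pi_{n+1}(V,K)$.
\item[(P2)] (Brown \cite{Bro}; see also \cite[\S3]{BL}) If $R,S$ are normal
subgroups of a group $F$, and $K\to U$, $K\to V$ are the maps of
Eilenberg--Mac Lane spaces induced by $F\to F/R$, $F\to F/S$, then naturally
$\pi_2(D)\cong(R\cap S)/[R,S]$.
\end{itemize}

For an abelian group $M$, let $tM$ be its torsion subgroup and $dM$ its largest
divisible subgroup. The group $M$ is {\sl cotorsion} if $\Ext(\QQ,M)=0$.
Equivalently, every system $x_j=m_j+(j+1)x_{j+1}$ $(j\in\NN)$ with $m_j\in M$
has a solution in $M$. The group $\limone M_j$ of any tower of abelian groups is
cotorsion, being a quotient of $\prod M_j/\bigoplus M_j$ \cite[\S\S42, 54]{Fu}.
For an infinite cardinal $\kappa$ put
\[
J(\kappa)=\QQ^{(\kappa)}\oplus\prod_{q\ \mathrm{prime}}
\varprojlim_m(\ZZ/q^m)^{(\kappa)},
\]
where the exponent $(\kappa)$ denotes a direct sum of $\kappa$ copies. By a
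theorem of Balcerzyk, $J(2^{\aleph_0})\cong\ZZ^\NN/\ZZ^{(\NN)}$
\cite[\S42]{Fu}.

\begin{lmm}\label{lmm:abelian}
Let $\kappa$ be uncountable and let $M$ be a cotorsion group with
$|M|\le\kappa$. Put $T=tM$. If $dM/dT$ and all groups $M/(T+qM)$, $q$ prime,
have cardinality at least $\kappa$, then
$M\cong dT\oplus\Ext(\QQ/\ZZ,T)\oplus J(\kappa)$.
\end{lmm}

\begin{proof}
By Harrison's structure theorem \cite[\S55]{Fu},
$M\cong dM\oplus\Ext(\QQ/\ZZ,T)\oplus M'$. Here the middle summand is divisible
modulo its torsion, and $M'$ is reduced, torsion-free and algebraically compact.
Hence $M'/qM'\cong M/(T+qM)$ has dimension $\kappa$ for every $q$, and these
dimensions determine $M'$ \cite[\S40]{Fu}. Finally,
$dM\cong dT\oplus\QQ^{(\kappa)}$.
\end{proof}

\section{On the homotopy groups of $SC(X)$}\label{sec:snake}

\begin{thm}\label{thm:main1}
Let $X$ be a path-connected space.
\begin{itemize}
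\item[(1)] Suppose that $G=\pi_1(X)$ is nontrivial, and let $T$ be the torsion
subgroup of the Schur multiplier $H_2(G)$. Then
\[
\pi_2(SC(X))\cong dT\oplus\Ext(\QQ/\ZZ,T)\oplus J(|G|^{\aleph_0}).
\]
\item[(2)] Suppose that $X$ is $(n-1)$-connected, $n\ge2$. Put $\pi=\pi_n(X)$
and $\Pi_j=\prod_{i\ge j}\pi$. Then $SC(X)$ is $(2n-1)$-connected and
\[
\pi_{2n}(SC(X))\cong\limone(\Pi_j\otimes\Pi_j),
\]
the bonding maps being induced by the inclusions. If $\pi$ is finitely
generated, this group is isomorphic to
$\pi\otimes\pi\otimes(\ZZ^\NN/\ZZ^{(\NN)})$.
\item[(3)] In the situation of {\rm(2)}, let $\pi\ne0$. If $\pi$ is not a
divisible torsion group, then $\pi_{2n}(SC(X))$ is uncountable. If it is, then
$\pi_{2n}(SC(X))=0$ and $\pi_{2n+1}(SC(X))$ maps onto the uncountable group
$\Pi_1\otimes\Pi_1$.
\end{itemize}
\end{thm}

Together with the Hurewicz theorem, this gives the following.

\begin{cor}\label{cor:aspherical}
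For a path-connected space $X$ the following are equivalent: all homotopy groups
of $X$ are trivial; $SC(X)$ is aspherical; $SC(X)$ is acyclic; all homology
groups of $SC(X)$ are countable.
\end{cor}

\begin{cor}\label{cor:spheres}
For every $n\ge1$, the $(n+1)$-dimensional cell-like Peano continuum $SC(S^n)$
is $(2n-1)$-connected, and $\pi_{2n}(SC(S^n))\cong\ZZ^\NN/\ZZ^{(\NN)}$. If $X$
is a finite connected polyhedron with $G=\pi_1(X)\neq1$, then
$\pi_2(SC(X))\cong tH_2(G)\oplus\ZZ^\NN/\ZZ^{(\NN)}$.
\end{cor}

The case $X=S^1$ can also be deduced from \cite[Theorem 1.2]{EKRZ} and the
computation of the first homology of the Griffiths space in \cite{EF}.

For the proof we replace $SC(X)$ by a tower of double mapping cylinders. Let
$a,b:W\to W$ be the maps which send $X_i$ identically onto
$X_{\lfloor i/2\rfloor+1}$ and onto $X_{\lceil i/2\rceil}$, respectively. Both
send $W_{2j-1}$ to $W_j$. Let $D_j=U_j\cup V_j$ be the double mapping cylinder
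of
\[
W_j\overset{a}\longleftarrow W_{2j-1}\overset{b}\longrightarrow W_j,
\]
where $U_j$ and $V_j$ are the cylinders of $a$ and $b$. We base it at
$*\in W_{2j-1}=U_j\cap V_j$. We write $\vp=(a_*,b_*)$ for the induced
homomorphisms in homotopy and in homology.

\begin{lmm}\label{lmm:tails}
Let $k\ge1$.
\begin{itemize}
\item[(1)] The group $\bigcap_j\pi_k(W_j)$ is trivial. If $k\ge2$, then also
$\limone\pi_k(W_j)=0$.
\item[(2)] $\vp:\pi_k(W_{2j-1})\to\pi_k(W_j)\times\pi_k(W_j)$ is surjective.
\end{itemize}
\end{lmm}

\begin{proof}
(1) Let a class have a representative $f_j$ in $W_j$ for every $j$. Since $W_j$
is a retract of $W$, there is a based homotopy from $f_j$ to $f_{j+1}$ in $W_j$.
Run it during the time interval $[1-1/j,\,1-1/(j+1)]$, and take the constant map
at time 1. Every neighborhood of $*$ contains some $W_j$, so this is a
continuous null-homotopy of $f_1$. For the same reason, given
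$\alpha_j\in\pi_k(W_j)$, we can form the infinite concatenations
$\beta_j=\alpha_j\alpha_{j+1}\cdots\in\pi_k(W_j)$. They satisfy
$\beta_j\beta_{j+1}^{-1}=\alpha_j$, which proves the second assertion.

(2) This is a form of the infinite cancellation used in \cite{EKR4}. Let
$s,t:W_j\to W_{2j-1}$ send $X_i$ onto $X_{2i-1}$ and $X_{2i}$, respectively.
Then $as=bs=bt=\mathrm{id}$, and $\sigma=at$ is the shift $X_i\to X_{i+1}$. For
$\alpha\in\pi_k(W_j)$ put
$\beta=\alpha\,\sigma_*(\alpha)\,\sigma_*^2(\alpha)\cdots$. Then
$\vp(s_*(\beta)\,t_*(\beta)^{-1})=(\alpha,1)$ and
$\vp(s_*\alpha)=(\alpha,\alpha)$.
\end{proof}

\begin{lmm}\label{lmm:model}
The spaces $D_j$ are simply connected, the natural maps $D_{j+1}\to D_j$ are
weak homotopy equivalences, and there is a weak homotopy equivalence
$D_1\to SC(X)$.
\end{lmm}

\begin{proof}
Simple connectivity follows from the van Kampen theorem and
Lemma~\ref{lmm:tails}(2). As $SC(X)$ is simply connected too \cite{EKR1}, it
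suffices to obtain isomorphisms in homology.

Excision along the attached arcs identifies
\[
\vp:H_*(W_{2j-1},W_{2j+1})\to H_*(W_j,W_{j+1})^2
\]
with the automorphism $(u,v)\mapsto(u,u+v)$ of $\widetilde H_*(X)^2$. By the
relative Mayer--Vietoris sequence, $D_{j+1}\to D_j$ is a homology isomorphism.

Let $Y_0=p^{-1}(\II\times[0,2/3))$ and $Y_1=p^{-1}(\II\times(1/3,1])$. Define
$e:W\to Y_0\cap Y_1$ by sending the $i$-th copy of $X$ onto $p^{-1}(C_i)$ and
its arc onto the segment $CC_i$. Define $e_0:W\to Y_0$ and $e_1:W\to Y_1$ in the
same way, using the segments $AA_i$ and $BB_i$. These three maps are homotopy
equivalences (\cite[\S3]{EKR2}, \cite[\S2]{EKR4}). Slide $C$ down to $A$ and
each $C_i$ down its edge of $\mathcal T$, keeping the segments horizontal. This
is a homotopy $e\simeq e_0a$ in $Y_0$. Sliding upwards gives $e\simeq e_1b$ in
$Y_1$. The two homotopies define a map of triads
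$(D_1;U_1,V_1)\to(SC(X);Y_0,Y_1)$, which is a homology isomorphism by the
Mayer--Vietoris sequences and the five lemma.
\end{proof}

Killing $G_j$ gives a retraction $F_j\to F_{j+1}$. The direct limit $\cA$ of
these retractions is the archipelago group of \cite{CHM}. The next lemma is due
to Herfort and Hojka \cite{HH}; we include a proof for completeness.

\begin{lmm}\label{lmm:locfree}
The group $\cA$ is locally free.
\end{lmm}

\begin{proof}
Let $L\le F_1$ be finitely generated, let $L_{j,m}$ be its projection to
$G_j*\cdots*G_m$, and let $r(j,m)$ be the least number of generators of
$L_{j,m}$. This number is bounded, nondecreasing in $m$ and nonincreasing in
$j$. So $\max_m r(j,m)$ has a constant value $r$ for all large $j$. Fix such a
$j$, and choose $m_0\ge j$ with $r(j,m_0)=r$. For all large $m$ we have
$r(j,m)=r(m_0+1,m)=r$.

Suppose that for such an $m$ the group $L_{j,m}$ meets a conjugate of some $G_i$
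nontrivially. By the Kurosh theorem the intersection is a free factor of
$L_{j,m}$. It is killed by one of the surjections onto $L_{j,m_0}$ and
$L_{m_0+1,m}$. By Grushko's theorem that quotient needs fewer than $r$
generators, a contradiction.

Hence $L_{j,m}$ is free of rank $r$ for all large $m$. Free groups of finite
rank are Hopfian, so by (W1) the image of $L$ in $F_j$ is free of rank $r$. This
holds for all large $j$. By the Hopf property again, the image of $L$ in $\cA$
is free.
\end{proof}

\medskip
{\it Proof of\/} Theorem~\ref{thm:main1}(1).
Put $F=F_1$, $M=\pi_2(SC(X))$ and $\kappa=|G|^{\aleph_0}$. Let $R_j$ and $S_j$
be the kernels of $a_*$ and $b_*$ on $F_{2j-1}$, and put $R=R_1$, $S=S_1$. We
shall verify the hypotheses of Lemma~\ref{lmm:abelian}.

{\it Step 1: an algebraic description of $M$.}
Let $\overline D_j$ be the double mapping cylinder of
$K(F_j,1)\leftarrow K(F_{2j-1},1)\to K(F_j,1)$. After CW approximation there is
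a natural map $D_j\to\overline D_j$. Hopf's exact sequence
$\pi_2(W_i)\to H_2(W_i)\to H_2(F_i)\to0$ and Lemma~\ref{lmm:tails}(2) show that
$\vp$ has the same cokernel on $H_2$ of the spaces as on $H_2$ of the groups. By
the Mayer--Vietoris sequences, $H_2(D_j)\cong H_2(\overline D_j)$. Both spaces
are simply connected. Thus (P2) and Lemma~\ref{lmm:model} give
\begin{equation}\label{eq:RS}
M\cong(R\cap S)/[R,S],\quad\text{and}\quad R_j\cap S_j\to M
\text{ is onto for every }j.
\end{equation}
In particular $|M|\le|F|\le\kappa$. We also obtain an exact sequence
\begin{equation}\label{eq:MV}
H_2(F)\overset{\vp}\longrightarrow H_2(F)^2\longrightarrow M\longrightarrow
H_1(F)\overset{\vp}\longrightarrow H_1(F)^2 .
\end{equation}

{\it Step 2: the torsion of $M$.}
Since $F=G_1*\cdots*G_{j-1}*F_j$ and homology commutes with direct limits, for
$k\ge1$ there is an exact sequence
\[
0\to\textstyle\bigoplus_iH_k(G_i)\to H_k(F)\to H_k(\cA)\to0 .
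\]
By Lemma~\ref{lmm:locfree}, $H_2(\cA)=0$ and $H_1(\cA)$ is torsion-free. On the
direct sum, $\vp$ is given by
\begin{equation}\label{eq:phi}
(u_1,u_2,\dots)\mapsto
\big((u_1,\,u_2+u_3,\,u_4+u_5,\dots),\ (u_1+u_2,\,u_3+u_4,\dots)\big).
\end{equation}
This map is injective, and its image consists of the pairs $(v,w)$ of finitely
supported sequences with $\sum v_i=\sum w_i$. Hence the first map in
\eqref{eq:MV} has cokernel $H_2(G)$, and the kernel of the last map embeds in
$H_1(\cA)$. Therefore $tM\cong tH_2(G)=T$.

{\it Step 3: $M$ is cotorsion.}
We use the nested words of Higman \cite{Hi}, as in \cite{HH}. Given
$w_j\in R_j\cap S_j$, the expressions
\[
y_j=w_j\big(w_{j+1}(w_{j+2}(\cdots)^{j+3})^{j+2}\big)^{j+1}
\]
are words of $F_{2j-1}$, because each $w_i$ occurs in them finitely often. They
satisfy
\begin{equation}\label{eq:higman}
y_j=w_j\,y_{j+1}^{\,j+1}.
\end{equation}
Hence $a_*(y_j)$ is a power of $a_*(y_i)\in F_i$ for every $i\ge j$, and it is
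trivial by Lemma~\ref{lmm:tails}(1). The same holds for $b_*(y_j)$, so
$y_j\in R\cap S$. By \eqref{eq:RS} the $w_j$ may represent arbitrary elements of
$M$. Thus $M$ is cotorsion.

{\it Step 4: the remaining invariants.}
For $g\in G$ let $g^{(i)}$ be its copy in $G_i$. For $l\ge2$ put
\begin{align*}
E_l&=G_{6l+2}*G_{6l+3},& r_l(g)&=g^{(6l+2)}(g^{(6l+3)})^{-1}\in E_l\cap R_l,\\
E'_l&=G_{6l+5}*G_{6l+6},& s_l(g)&=g^{(6l+5)}(g^{(6l+6)})^{-1}\in E'_l\cap S_l.
\end{align*}
Writing $r,s$ for $r_l(g),s_l(g)$, define
\[
w_l(g)=r\,s\,r^2s\cdots r^l s\;r^{-l(l+1)/2}s^{-l}.
\]
Both exponent sums vanish, so $w_l(g)\in[R_l,S_l]$. Put $w_1(g)=1$.

We detect these words by counting syllables, in the manner of Rolli's
quasi-morphisms \cite{Ro}. Let $\Lambda_l$ be the free abelian group on the
symbols $\langle g,i\rangle$ with $g\in G\sm\{1\}$ and $1\le i\le l$. The
corresponding elements $r_l(g)^{\pm i}$ are pairwise distinct. For $w\in F$,
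write the projection of $w$ to $E_l*E'_l$ in normal form with respect to these
two factors. Let $c_l(w)\in\Lambda_l$ be obtained by adding
$\pm\langle g,i\rangle$ for each syllable equal to $r_l(g)^{\pm i}$. When two
normal forms are multiplied, the cancelled syllables contribute opposite terms,
and at most one pair of syllables merges. So $c_l(ww')-c_l(w)-c_l(w')$ has at
most three nonzero coordinates.

Let $\cV$ be the quotient of $\prod_{l\ge2}\Lambda_l$ by the subgroup of those
sequences in which the number of nonzero coordinates of the $l$-th term is
bounded independently of $l$. The group $\cV$ is torsion-free, and
$w\mapsto(c_l(w))_l$ is a homomorphism $F\to\cV$. By \eqref{eq:RS} it induces a
homomorphism $c:M\to\cV$, which kills $tM$.

Put $v_l(g)=\sum_{i\le l}\langle g,i\rangle$ for $g\ne1$, and $v_l(1)=0$. Since
$l(l+1)/2>l$, we have $c_l(w_l(g)^m)=m\,v_l(g)$ for $m\ge1$. If $g\neq g'$, then
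$v_l(g)-v_l(g')$ has at least $l$ coordinates equal to $\pm1$. Choose a set
$\Gamma\subset G^\NN$ of cardinality $\kappa$, any two members of which differ
in infinitely many places. To get one, repeat each term of each sequence
infinitely often according to a fixed pattern.

For $\gamma=(g_l)\in\Gamma$ let $z_\gamma=w_1(g_1)w_2(g_2)\cdots$. This element
lies in $R\cap S$ by Lemma~\ref{lmm:tails}(1), and $c_l(z_\gamma)=v_l(g_l)$. So
the classes $c(z_\gamma)$ are distinct modulo $q\cV$ for every prime $q$. Hence
$|M/(tM+qM)|\ge\kappa$.

Next let $y_\gamma$ be the element $y_1$ of Step 3 for $w_l=w_l(g_l)$. All these
$w_l$ vanish in $M$. By \eqref{eq:higman}, the class of $y_\gamma$ lies in a
homomorphic image of $\QQ$, hence in $dM$. The projection of $y_\gamma$ to
$E_l*E'_l$ is $w_l(g_l)^{l!}$, so $c_l(y_\gamma)=l!\,v_l(g_l)$. The classes
$c(y_\gamma)$ are therefore distinct, and $|dM/d(tM)|\ge\kappa$.
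Lemma~\ref{lmm:abelian} now completes the proof. \qed

\medskip
{\it Proof of\/} Theorem~\ref{thm:main1}(2) {\it and\/} (3).
By (W2), $W_j$ is $(n-1)$-connected and $\pi_n(W_j)=\Pi_j$. Let $N^j_k$ be the
kernel of $\vp$ on $\pi_k(W_{2j-1})$. Then $N_1^j=0$, and Lemma~\ref{lmm:tails}
with the six-term exact sequence gives
\begin{equation}\label{eq:N}
\varprojlim_jN^j_k=0\quad\text{and}\quad\limone N^j_k=0\qquad(k\ge1).
\end{equation}

By Lemma~\ref{lmm:tails}(2), every element of $\pi_k(V_j)$ comes from an element
of $\pi_k(W_{2j-1})$ which dies in $U_j$. So $\pi_k(V_j)\to\pi_k(D_j)$ is zero.
The same lemma identifies $\pi_k(U_j,W_{2j-1})$ with the kernel of $a_*$ on
$\pi_{k-1}(W_{2j-1})$. For $k\ge2$ we get a commutative diagram with exact rows
\[
\begin{array}{ccccccccc}
0&\to&N^j_{k-1}&\to&\pi_k(U_j,W_{2j-1})&\to&\pi_{k-1}(V_j)&\to&0\\
&&\downarrow&&\downarrow&&\|&&\\
0&\to&\pi_k(D_j)&\to&\pi_k(D_j,V_j)&\to&\pi_{k-1}(V_j)&\to&0 .
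\end{array}
\]
The first two vertical maps have the same kernel and cokernel. With
$\tau^j_k=\pi_k(D_j;U_j,V_j)$, the exact sequence of the triad therefore yields
an exact sequence, natural in $j$,
\begin{equation}\label{eq:triad}
\cdots\to\pi_{k+1}(D_j)\to\tau^j_{k+1}\to N^j_{k-1}\to\pi_k(D_j)\to\tau^j_k .
\end{equation}
By Lemma~\ref{lmm:model}, the tower $(\pi_k(D_j))_j$ is constant with value
$\pi_k(SC(X))$.

The pairs $(U_j,W_{2j-1})$ and $(V_j,W_{2j-1})$ are $n$-connected. Their groups
$\pi_{n+1}$ are the kernels of $a_*$ and $b_*$ on $\Pi_{2j-1}$. Up to a shift of
indices, $\vp:\Pi_{2j-1}\to\Pi_j\times\Pi_j$ is given by \eqref{eq:phi}, and on
direct products this map is bijective. So $b_*$ maps the first kernel
isomorphically onto $\Pi_j$, and $a_*$ does the same for the second. By (P1),
\[
\tau^j_k=0\quad(k\le2n),\qquad\tau^j_{2n+1}\cong\Pi_j\otimes\Pi_j,
\]
compatibly with the bonding maps.

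For $2\le k<2n$, the sequence \eqref{eq:triad} shows that $(N^j_{k-1})_j$ is the
constant tower with value $\pi_k(SC(X))$. This group is zero by \eqref{eq:N}.

For $k=2n$, let $I^j$ be the image of $\tau^j_{2n+1}$ in $N^j_{2n-1}$. From
\[
0\to I^j\to N^j_{2n-1}\to\pi_{2n}(D_j)\to0
\]
and \eqref{eq:N} we get $\varprojlim I^j=0$ and
$\pi_{2n}(SC(X))\cong\limone I^j$. The kernels of $\tau^j_{2n+1}\to I^j$ form a
quotient of the constant tower $(\pi_{2n+1}(D_j))_j$, so their $\limone$
vanishes. Consequently
\[
\pi_{2n}(SC(X))\cong\limone\tau^j_{2n+1}\cong\limone(\Pi_j\otimes\Pi_j).
\]

It remains to analyze this group, which we denote by $L(\pi)$. First let $\pi$
be one of the rings $\ZZ$, $\ZZ/q$ ($q$ prime) or $\QQ$. Then
$(\Pi_1\otimes\Pi_1)/(\Pi_j\otimes\Pi_j)$ is the group of all arrays
$(m_{ii'})$ over $\pi$ indexed by the pairs with $\min(i,i')<j$. By the six-term
sequence, $L(\pi)$ is the cokernel of $\Pi_1\otimes\Pi_1\to\pi^{\NN\times\NN}$.
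Thus it is the group of all $\NN\times\NN$ matrices modulo those of finite rank.
(For $\pi=\ZZ$ we use that a subgroup of $\ZZ^\NN$ of finite rank is finitely
generated.) The diagonal matrices embed $\pi^\NN/\pi^{(\NN)}$ in $L(\pi)$, so
$L(\pi)$ is uncountable.

The group $L(\ZZ)$ is torsion-free and cotorsion, and has cardinality
$2^{\aleph_0}$. The diagonal embedding of $\ZZ^\NN/\ZZ^{(\NN)}$ remains
injective modulo every prime. Lemma~\ref{lmm:abelian} gives
$L(\ZZ)\cong J(2^{\aleph_0})\cong\ZZ^\NN/\ZZ^{(\NN)}$. Tensoring with a finitely
generated abelian group commutes with products and cokernels, hence with
$\limone$. So $L(\pi)\cong\pi\otimes\pi\otimes L(\ZZ)$ for finitely generated
$\pi$. This proves (2).

If $\pi$ is not a divisible torsion group, then it maps onto $\QQ$ or onto some
$\ZZ/q$. Since $\limone$ is right exact, $L(\pi)$ maps onto $L(\QQ)$ or
$L(\ZZ/q)$, and is uncountable.

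Finally, let $\pi\ne0$ be a divisible torsion group. Then $\Pi_j$ is divisible,
so $\pi\otimes\Pi_j=0$ for all $j$. As $\Pi_j=\pi\oplus\Pi_{j+1}$, the tower
$(\Pi_j\otimes\Pi_j)_j$ is constant, and $L(\pi)=0$. Moreover $(I^j)_j$ has
surjective bonding maps and zero limit, so $I^j=0$. By \eqref{eq:triad},
$\pi_{2n+1}(SC(X))$ maps onto $\Pi_1\otimes\Pi_1$. For some prime $q$ the group
$\Pi_1$ contains $\ZZ(q^\infty)^\NN$, and hence the $q$-adic integers. So
$\Pi_1\otimes\QQ$ has uncountable dimension, and $\Pi_1\otimes\Pi_1$ is
uncountable. This proves (3). \qed

\section{A noncontractible continuum with trivial homotopy groups}
\label{sec:example}

Let $\HH=\bigcup_mS_m$ be the Hawaiian earring, with circles $S_m$ converging to
their common point $\theta$. Let $P$ be a finite acyclic 2-dimensional
polyhedron with $\pi_1(P)\ne1$. For example, take the complex of the
presentation $\langle x,y\mid x^5=(xy)^2,\ y^3=(xy)^2\rangle$ of the binary
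icosahedral group. Choose a vertex $v\in P$ and put
\[
E=(P\times\HH)/(\{v\}\times\HH).
\]
We identify $P$ with the image of $P\times\{\theta\}$ in $E$, so that $v$ is the
collapsed point. Attaching the cone $C(P)$ along its base, we obtain
\[
\cZ=E\cup_PC(P).
\]
We write $S$ for the unreduced suspension and $\Sigma$ for the reduced one.

\begin{thm}\label{thm:main2}
The space $\cZ$ is a cell-like 3-dimensional Peano continuum with the following
properties:
\begin{itemize}
\item[(1)] $S\cZ$ is contractible;
\item[(2)] all homotopy groups of $\cZ$ are trivial; and
\item[(3)] $\cZ$ is not contractible.
\end{itemize}
\end{thm}

\begin{proof}
The space $\cZ$ is a Hausdorff quotient of the Peano continuum
$(P\times\HH)\cup C(P)$, so it is a Peano continuum. It is a countable union of
compact 3-dimensional polyhedra, so its dimension is 3.

(1) The inclusion $\{v\}\times\HH\subset P\times\HH$ is a closed cofibration.
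Hence $(E,v)$ is well-pointed, and
\[
SE\simeq\Sigma E\cong(\Sigma P\times\HH)/(\{*\}\times\HH).
\]
The complex $\Sigma P$ is simply connected and acyclic, so it contracts to $*$
keeping $*$ fixed. Therefore $SE$ is contractible. Now
$S\cZ=SE\cup_{SP}S(C(P))$. Both polyhedra $SP$ and $S(C(P))$ are contractible,
so the first is a strong deformation retract of the second. Thus
$S\cZ\simeq SE$ is contractible.

(2) The space $E$ is homotopy equivalent to the mapping cone of
$\{v\}\times\HH\to P\times\HH$. By the van Kampen theorem,
$\pi_1(P)\to\pi_1(E)$ is onto, and so $\cZ$ is simply connected. By (1) it is
acyclic, and the Hurewicz theorem gives (2).

The same arguments apply with $S_1\cup\dots\cup S_m$ in place of $\HH$, and show
that the resulting finite complexes are contractible. Their inverse limit under
the natural retractions is $\cZ$. Hence $\cZ$ is cell-like.

(3) Define $\rho:\cZ\sm\{v\}\to\HH$ to be the projection on
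$(P\sm\{v\})\times\HH$ and the constant $\theta$ on $C(P)\sm\{v\}$. This map is
continuous. Suppose that $\Phi:\cZ\times\II\to\cZ$ is a homotopy from the
identity to the constant map $v$. Let $h$ be its restriction to $P\times\II$.
Let $O$ be the union of those components of the open set $h^{-1}(\cZ\sm\{v\})$
which meet $P\times\{0\}$. We claim that
\[
h(O)\subset P.
\]

Let $(y_s,t_s)$, $s\in\II$, be a path in $O$ with $t_0=0$. Every point of $O$ is
the end of such a path. Define $\Psi:\HH\times\II\to\cZ$ by
$\Psi(u,s)=\Phi([y_s,u],t_s)$, where $[y,u]$ is the image of $(y,u)$ in $E$. The
path $\Psi(\theta,s)=h(y_s,t_s)$ misses $v$. By compactness,
$\Psi(S_m\times\II)$ misses $v$ for all large $m$. Since $y_0\neq v$, the map
$\rho\Psi(-,0)$ is the identity of $\HH$. So for all large $m$ the loop
$\Psi(-,1)|S_m$ is essential in $\cZ\sm\{v\}$. These loops converge to the point
$h(y_1,t_1)$. On the other hand,
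\[
\cZ\sm P=\big((P\sm\{v\})\times(\HH\sm\{\theta\})\big)\sqcup\big(C(P)\sm P\big)
\]
is a locally contractible open subset of $\cZ\sm\{v\}$. Hence
$h(y_1,t_1)\in P$, and the claim follows.

Define $h':P\times\II\to P$ to be $h$ on $O$ and $v$ elsewhere. Since
$P\times\II$ is locally connected, $O$ is open and closed in
$h^{-1}(\cZ\sm\{v\})$. So $h$ takes the value $v$ on the frontier of $O$, and
$h'$ is continuous. We have $h'(y,0)=y$ and $h'(y,1)=v$ for all $y\in P$. Thus
$P$ is contractible, which contradicts $\pi_1(P)\neq1$.
\end{proof}

\begin{rmk}
{\rm
A simple closed curve in a 1-dimensional compactum is a retract of it. So a
simply connected 1-dimensional Peano continuum is a dendrite, and is
contractible. The least dimension of a noncontractible Peano continuum with
trivial homotopy groups is therefore 2 or 3. Our construction cannot give
dimension 2, because acyclic graphs are contractible. We have not been able to
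decide this last case.
}
\end{rmk}

\begin{prb}
Is every 2-dimensional Peano continuum with trivial homotopy groups
contractible?
\end{prb}

\end{document}
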